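\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\sgn}{sgn}
\def\RR{\mathbb{R}}
\def\II{\mathcal{I}}
\def\NN{\mathcal{N}}
\def\eps{\varepsilon}
\def\vp{\varphi}
\def\tq{\tilde q}

\begin{document}
\title{A sharp criterion for $C^{1,1}$ regularity in semilinear elliptic theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a condition on $f$ under which solutions of $\Delta u=f(x,u)$ have locally bounded second derivatives. It unifies and extends theorems of Shahgholian and of Indrei, Minne and Nurbekyan. For $\Delta u=\vp(u)+g(x)$, where $g$ ranges over the functions with a $C^{1,1}$ potential, the condition is necessary and sufficient for all bounded $\vp$ in the plane, and for $\vp$ of bounded variation in every dimension. The planar criterion is not sufficient in higher dimensions.
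\end{abstract}

\section{Introduction}

The equation
\begin{equation}\label{pro}
\Delta u=f(x,u)\quad\text{in }B_1\subset\RR^n,\qquad n\ge2,
\end{equation}
describes steady reaction and diffusion. When $f$ jumps in $u$, it also includes problems of obstacle type. Throughout, nonlinearities are bounded Borel functions and solutions are bounded weak solutions. Then $D^2u$ is locally in $BMO$, and one would like to know for which $f$ it is locally bounded. See \cite{Sh16} for a discussion of this problem.

\subsection{The classical theory}

Continuity of $f$ is not enough, even if $f=f(u)$ \cite{KN}. Two general sufficient conditions are known. Shahgholian \cite{Sh03} used the Alt--Caffarelli--Friedman formula to treat $f(x,t)$ Lipschitz in $x$ with $\partial_tf\ge-C$. Indrei, Minne and Nurbekyan \cite[Theorem 1.1]{IMN} used projections onto harmonic polynomials to treat the following class. Here and below, $\omega$ is a nondecreasing function with $\int_0^1\omega(t)\,dt/t<\infty$.

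\medskip
\textbf{Assumption A.} $|f(x,t)-f(x,s)|\le\omega(|t-s|)$, and $f(\cdot,t)=\Delta\psi_t$ with $\|D^2\psi_t\|_{L^\infty(B_1)}$ locally bounded in $t$.
\medskip

Neither condition implies the other. Related estimates for operators in nondivergence form are in \cite{Li}, and projections were recently applied to a singular system in \cite{DTW}.

Our condition compares the increase of the nonlinearity across a level with its oscillation about that level. For $\vp:\RR\to\RR$ with primitive $\Phi$, set
\begin{align*}
a(t,\tau)&=\vp(t+\tau)-\vp(t-\tau),\\
\Omega_p(t,\tau)&=\inf_{c\in\RR}\|\vp(t+\tau\,\cdot)-c\|_{L^p(-1,1)},\\
\beta(t,\tau)&=\tau^{-2}\inf_{\ell\text{ affine}}\|\Phi-\ell\|_{L^1(t-\tau,t+\tau)}.
\end{align*}
The last quantity goes back to Dorronsoro \cite{Do}. It measures oscillation in a weak norm, and $\beta\le\Omega_1\le2\Omega_p$. For a function $\Omega(t,\tau)\ge0$, such as $\Omega_p$ or $\beta$, we consider:

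\medskip
\textbf{Assumption D$(\Omega)$.} For every bounded interval $I$ there is $K>0$ such that
\[
\int_{\tau_1}^{\tau_2}\Big(a(t,\tau)-\frac{\Omega(t,\tau)}K\Big)\frac{d\tau}\tau\ge-K\qquad\text{for all }t\in I,\ 0<\tau_1<\tau_2\le1.
\]

\begin{thm}\label{main}
Let $f=f_0+f_1$, where $f_0$ satisfies \textbf{A} and $|f_1(x,t)-f_1(y,t)|\le\omega(|x-y|)$. Suppose that $f_1(x,\cdot)$ satisfies \textbf{D}$(\Omega)$ uniformly in $x$, where either
\begin{itemize}
\item[i.] $\Omega=\Omega_p$ for some $p\in(1,\infty)$, or
\item[ii.] $n=2$ and $\Omega=\beta$.
\end{itemize}
Then every solution of \eqref{pro} is in $C^{1,1}(B_{1/2})$, with a bound depending only on $n$, $\|u\|_\infty$, $\|f_0\|_\infty$, $\|f_1\|_\infty$ and the quantities in the hypotheses. The same holds if $u$ and $\Delta u$ are bounded and \eqref{pro} holds only a.e.\ in $\{\nabla u\ne0\}$.
\end{thm}

The case $f_1=0$ is the theorem of \cite{IMN}. The following consequence contains Shahgholian's theorem as well.

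\begin{cor}\label{onesided}
Let $f=f_0+f_1$, where $f_0$ satisfies \textbf{A}, $f_1$ is Dini continuous in $x$ uniformly in $t$, and
\[
f_1(x,t)-f_1(x,s)\ge-\omega(t-s)\qquad\text{for }s<t.
\]
Then every solution of \eqref{pro} is in $C^{1,1}(B_{1/2})$. This fails for every concave modulus of continuity $\omega$ that is not Dini, even if $f=f(u)$.
\end{cor}

Our second main result is a converse. Call $\vp$ \emph{admissible in dimension $n$} if, for every $\psi\in C^{1,1}(B_1)$, every solution of
\begin{equation}\label{adm}
\Delta u=\vp(u)+\Delta\psi\quad\text{in }B_1\subset\RR^n
\end{equation}
is in $C^{1,1}(B_{1/2})$. The source terms $\Delta\psi$ are exactly those allowed by \textbf{A}.

\begin{thm}\label{sharp}
\begin{itemize}
\item[i.] If $\vp$ is admissible in some dimension $n\ge2$, then it satisfies \textbf{D}$(\beta)$. Consequently, $\vp$ is admissible in the plane if and only if it satisfies \textbf{D}$(\beta)$.
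\item[ii.] There is a continuous $\vp$ which satisfies \textbf{D}$(\Omega_1)$, hence \textbf{D}$(\beta)$, and is not admissible in any dimension $n\ge3$.
\end{itemize}
\end{thm}

Thus the admissible class depends on the dimension, and the range $p>1$ in Theorem \ref{main} is optimal for $n\ge3$. Regularity can be lost in two ways. The truncated Hilbert transforms $\int a\,d\tau/\tau$ may be unbounded below, as in the unstable obstacle problem \cite{AW}. Or $\vp$ may oscillate too much: for $\vp(t)=\cos\log|t|$ we have $a(0,\cdot)=0$, yet $\vp$ is not admissible.

The proof of Theorem \ref{main} follows the trace-free part of $D^2u$ through the scales. This method comes from \cite{ASW,ALS}, and the idea of differentiating the norm of the projection is from \cite{IMN}. We show that the norm hardly changes at scales where the gradient dominates, whatever the nonlinearity. At the other scales, once the norm is large, it changes by a multiple of $\int a\,d\tau/\tau$, up to a small multiple of $\int\Omega\,d\tau/\tau$. For the converse we prescribe $u$, and move its level sets so as to produce an error of this size with the unfavourable sign.

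\subsection{Singular case: the free boundary theory}

For nonlinearities of bounded variation, jumps included, the criterion is explicit and does not depend on the dimension.

\begin{thm}\label{bv}
Let $n\ge2$ and let $\vp$ have locally bounded variation. Then $\vp$ is admissible if and only if it satisfies \textbf{D}$(|a|)$. In particular, a nonincreasing $\vp$ is admissible if and only if $t\mapsto\int\log^+\frac1{|t-s|}\,d|D\vp|(s)$ is locally bounded.
\end{thm}

The two-phase obstacle problem corresponds to
\begin{equation}\label{two}
f(x,t)=g_1(x,t)\chi_{\{t>0\}}+g_2(x,t)\chi_{\{t<0\}},\qquad j:=g_1(\cdot,0)-g_2(\cdot,0).
\end{equation}
Optimal regularity was proved for constant coefficients in \cite{Ur}, for Lipschitz ones in \cite{Sh03}, and for H\"older ones with $\inf g_1>0>\sup g_2$ in \cite{ELS}. Theorem 1.3 of \cite{IMN} assumes \textbf{A}, $\inf j>0$, and an a priori estimate near the non-critical part of the free boundary, which is known for H\"older coefficients. If $j$ is Dini continuous, the a priori estimate is not needed and $j$ may vanish.

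\begin{cor}\label{twophase}
Suppose $g_1,g_2$ satisfy \textbf{A} and $j\ge0$ is Dini continuous. Then every solution of \eqref{pro} with $f$ as in \eqref{two} is in $C^{1,1}(B_{1/2})$. The conclusion may fail if $j\ge1$ is only continuous.
\end{cor}

We do not settle two questions. For $n\ge3$ and general bounded $\vp$, there remains a gap between the sufficient condition \textbf{D}$(\Omega_p)$ and the necessary condition \textbf{D}$(\beta)$. We also do not characterize $\vp$ when only $\psi=0$ is allowed in \eqref{adm}.

\section{Technical tools}

Matrices carry the Euclidean norm, $X^\circ$ is the trace-free part of $X$, and $\NN$ is the Newtonian kernel. Fix a radially nonincreasing $\eta\in C_c^\infty(B_1)$, constant on $B_{1/2}$, with $\int\eta=1$. Define $\zeta\ge0$ by $\nabla\eta=-\zeta x$, and put
\begin{align*}
\Pi_y(u,r)&=\int\eta(x)(D^2u)^\circ(y+rx)\,dx,\\
\II_y(g,r)&=\int\zeta(x)(x\otimes x)^\circ g(y+rx)\,dx.
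\end{align*}
Note that $\II_y$ annihilates constants. The first lemma is a smoothed version of facts from \cite{ALS} and \cite[\S2]{IMN}.

\begin{lem}\label{basic}
Let $u$ and $\Delta u$ be bounded in $B_1$, and let $y\in B_{3/4}$, $r\le1/20$, $m<\infty$. With $C=C(n,m,\|u\|_\infty,\|\Delta u\|_\infty)$:
\begin{itemize}
\item[i.] $r\frac d{dr}\Pi_y(u,r)=\II_y(\Delta u,r)$, and hence $|\Pi_y(u,r)|\le C\log(1/r)$;
\item[ii.] $u(y+rx)=u(y)+r\nabla u(y)\cdot x+r^2\big(\frac12x\cdot\Pi_y(u,r)x+w(x)\big)$, where $\|w\|_{C^1(B_2)}+\|w\|_{W^{2,m}(B_2)}\le C$;
\item[iii.] $|\Pi_z(u,\rho)-\Pi_y(u,r)|\le C(r/\rho)^n$ if $B_\rho(z)\subset B_{2r}(y)$.
\end{itemize}
If $u$ is the Newtonian potential of a bounded function with compact support, these hold for all $y$ and $r$, apart from the logarithmic bound, with $C=C(n,m)\|\Delta u\|_\infty$. In that case $\Pi_y(u,r)\to0$ as $r\to\infty$.
\end{lem}

\begin{proof}
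Let $\Psi$ be radial and compactly supported with $\nabla\Psi=-x\eta$. Then $r\partial_r[r^{-n}\eta(x/r)]=r^{-n}(\Delta\Psi)(x/r)$ and $(D^2\Psi)^\circ=\zeta(x\otimes x)^\circ$. Integration by parts gives i. The $BMO$ estimate for $D^2u$ and the John--Nirenberg inequality bound $D^2w$ in $L^m(B_2)$. This gives iii, and also ii because $w(0)=|\nabla w(0)|=0$.
\end{proof}

The next lemma compares compositions without using any continuity of the outer function.

\begin{lem}\label{cv}
Let $0<\delta<1/2$, let $A\subset\overline{B_1}$ be compact, and let $A_\delta$ be its $\delta$-neighbourhood. Suppose $|\nabla q|\ge\delta$ on $A$ and $|D^2q|\le1/\delta$ on $A_\delta$. There are $\eps_0,C>0$, depending only on $n$ and $\delta$, with the following property. If $\|\tq-q\|_{C^1(A_\delta)}\le\eps\le\eps_0$, $I\supset q(A)\cup\tq(A)$, and $\phi$ is Lipschitz with support in $A$, then for every bounded Borel $h$
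\[
\int_A|h(\tq)|\le C\|h\|_{L^1(I)},\qquad
\Big|\int\phi\,\big(h(\tq)-h(q)\big)\Big|\le C\eps\|\phi\|_{C^{0,1}}\|h\|_{L^1(I)}.
\]
\end{lem}

\begin{proof}
By a partition of unity we may work in a cube of side $c(n)\delta^2$, on whose triple we have, say, $\partial_1q\ge\delta/2n$. Fix $x_2,\dots,x_n$, and let $X,\tilde X$ be the inverses of $q,\tq$ as functions of $x_1$. The substitution $t=\tq$ gives the first bound, and
\[
\int\phi\,h(\tq)\,dx_1=\int h(t)\,\frac\phi{\partial_1\tq}(\tilde X(t))\,dt.
\]
The same formula holds for $q$. For small $\eps_0$ both weights are defined wherever one of them is nonzero, and $|X-\tilde X|\le C\eps$ there. So they differ by at most $C\eps\|\phi\|_{C^{0,1}}$.
\end{proof}

\begin{lem}\label{flat}
Suppose $\nabla u(y)\ne0$ and $|\nabla u-\nabla u(y)|\le\eps(\rho)|\nabla u(y)|$ in $B_{2\rho}(y)$. Then for every bounded Borel $\vp$,
\[
\Big|\int_{\rho_1}^{\rho_2}\II_y(\vp(u),\rho)\frac{d\rho}\rho\Big|\le C(n)\|\vp\|_\infty\Big(1+\int_{\rho_1}^{\rho_2}\eps(\rho)\frac{d\rho}\rho\Big).
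\]
\end{lem}

\begin{proof}
Let $\ell$ be the affine function tangent to $u$ at $y$. Apply Lemma \ref{cv} to $\tq=(u(y+\rho x)-u(y))/(\rho|\nabla u(y)|)$ and its linear part. It gives $|\II_y(\vp(u)-\vp(\ell),\rho)|\le C\|\vp\|_\infty\eps(\rho)$, a bound which is trivial when $\eps(\rho)$ is not small. Now $\vp(\ell)=\Delta V$, where $V$ is a function of one variable and $|D^2V|=|\vp(\ell)|$. By Lemma \ref{basic}.i, $\vp(\ell)$ contributes $\Pi_y(V,\rho_2)-\Pi_y(V,\rho_1)$, which is bounded by $2\|\vp\|_\infty$.
\end{proof}

Near critical points we use the following substitute for Lemma \ref{cv}.

\begin{lem}\label{saddle}
Let $q\in C^{1,1}(B_1)$ satisfy $\partial_{11}q\ge\mu$ and $\partial_{22}q\le-\mu$ for some $\mu>0$. Then $\nabla q\ne0$ a.e., and for $1\le m<p$,
\[
\|h(q)\|_{L^m(B_1)}\le C(n,m,p,\mu,\|q\|_{C^1})\,\|h\|_{L^p(q(B_1))}.
\]
\end{lem}

\begin{proof}
Fix $x_3,\dots,x_n$. On the resulting disc, $G=(\partial_1q,-\partial_2q)$ satisfies $(G(x)-G(x'))\cdot(x-x')\ge\mu|x-x'|^2$. So $\{|G|\le\gamma\}$ has diameter at most $2\gamma/\mu$, which proves the first claim.

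Let $S\subset q(B_1)$ be Borel. On $\{\gamma/2<|G|\le\gamma\}$ we have $|\partial_iq|\ge\gamma/4$ for $i=1$ or $i=2$, and $q$ is at most two-to-one on lines parallel to $e_i$. Hence $\{q\in S,\ \gamma/2<|G|\le\gamma\}$ has area at most $2(8|S|/\gamma)(2\gamma/\mu)$. Summing over dyadic $\gamma\ge|S|^{1/2}$ and adding the area of the rest, we get
\[
|\{q\in S\}|\le C|S|\log(2+1/|S|).
\]
Thus the image of Lebesgue measure under $q$ has a density in $L^s$ for every $s<\infty$. H\"older's inequality finishes the proof.
\end{proof}

We also need a standard truncation theorem; see \cite{Liu} and \cite{FJM}.

\begin{lem}\label{trunc}
Let $1<m<\infty$, $z\in W^{2,m}(B_2)$ and $\lambda>0$. There is $z_\lambda$ with $\|z_\lambda\|_{W^{2,\infty}(B_2)}\le C\lambda$ and $|\{z_\lambda\ne z\}|\le C\lambda^{-m}\|z\|_{W^{2,m}(B_2)}^m$, where $C=C(n,m)$.
\end{lem}

Finally, we record two elementary facts. For $\Omega=\Omega_p$ or $\Omega=\beta$,
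\begin{equation}\label{doub}
\Omega\le C\|\vp\|_\infty,\qquad\Omega(t,\tau)\le(\tau'/\tau)^2\,\Omega(t,\tau')\quad\text{if }\tau\le\tau'.
\end{equation}
For $t_0\in\RR$ and $\xi\ne0$, a change of variables gives
\begin{equation}\label{mellin}
\int_{\tau'}^{\tau''}\vp(t_0+\tau\xi)\frac{d\tau}\tau=\int_{\tau'}^{\tau''}\vp(t_0+\tau\sgn\xi)\frac{d\tau}\tau+\Lambda(\tau'',\xi)-\Lambda(\tau',\xi),
\end{equation}
where $\Lambda(\tau,\xi)=\int_1^{|\xi|}\vp(t_0+\tau s\sgn\xi)\,ds/s$. Both $|\Lambda|$ and $|\partial_\xi(\xi\Lambda)|$ are at most $\|\vp\|_\infty(1+|\log|\xi||)$.

\section{$C^{1,1}$ regularity: general case}

In this section $u$ is as in the last sentence of Theorem \ref{main}, and $C$ depends only on the data listed there. Since $\Delta u=0$ a.e.\ in $\{\nabla u=0\}$, we have $\|\Delta u\|_\infty\le\|f\|_\infty$. Given $y\in B_{3/4}$, we freeze the equation at $y$ by setting
\[
t_0=u(y),\qquad\vp=f_1(y,\cdot),\qquad v=u-\psi_{t_0},\qquad M(r)=\Pi_y(v,r),
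\]
where $\Delta\psi_{t_0}=f_0(\cdot,t_0)$. Then $|M(r)-\Pi_y(u,r)|\le C$ and $rM'(r)=\II_y(\Delta v,r)$. As $u$ is locally Lipschitz, with $\bar\omega(r)=2\omega(Cr)$ we have
\begin{equation}\label{frozen}
|\Delta v-\vp(u)|\le\bar\omega(r)\quad\text{a.e.\ in }B_{2r}(y)\cap\{\nabla u\ne0\}.
\end{equation}

\begin{lem}\label{noncrit}
Let $y\in B_{3/4}$ be a Lebesgue point of $D^2u$ and let $r\le1/20$. If $|\nabla u(y)|\ge\frac r{10}(1+|\Pi_y(u,r)|)$, then $|D^2u(y)-\Pi_y(u,r)|\le C$.
\end{lem}

\begin{proof}
For $\rho\le r$ we have $|\Pi_y(u,\rho)|\le|\Pi_y(u,r)|+C\log(r/\rho)$. By Lemma \ref{basic}.ii, the hypothesis of Lemma \ref{flat} holds with $\eps(\rho)=C\frac\rho r(1+\log\frac r\rho)$. If $\eps(\rho)<1$, then $\nabla u\ne0$ in $B_{2\rho}(y)$. So in all cases \eqref{frozen} gives $|\II_y(\Delta v-\vp(u),\rho)|\le C(\bar\omega(\rho)+\eps(\rho))$. Lemma \ref{flat} now yields $|M(\rho)-M(r)|\le C$. Let $\rho\to0$.
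\end{proof}

The main step concerns the scales at which $y$ is almost a critical point.

\begin{prop}\label{crit}
There is an arbitrarily large $T$, depending only on the data, such that $|M(r)|<2T$ whenever $y\in B_{1/2}$ and $|\nabla u(y)|<r\le1/T$.
\end{prop}

\begin{proof}
Let $T$ be large. Constants $C$ will not depend on $T$, and $o(1)$ denotes a quantity that tends to $0$ as $T\to\infty$, uniformly in everything but the data.

We have $|M(1/T)|\le C\log T<T$. If the assertion fails, there are radii $|\nabla u(y)|<r'<r_0<1/T$ with $|M(r_0)|=T$, $|M(r')|=2T$ and $T\le|M|\le2T$ on $[r',r_0]$. Let $r_k=2^{-k}r_0$, and let $N$ be the largest index with $r_N\ge r'$. Then $|M(r_N)|\ge2T-C$. Put
\[
\tau_k=Tr_k^2,\qquad q_k(x)=\frac{x\cdot M(r_k)x}{2T},\qquad\Omega^k=\Omega(t_0,5\tau_k).
\]
The polynomial $q_k$ is harmonic, $1\le|D^2q_k|\le2$, and $|q_k|\le4$ in $B_2$.

Below, $0\le k<N$, $r\in[r_{k+1},r_k]$ and $\tau=Tr^2$, and sums run over $k<N$. Since $|\nabla u(y)|\le r$, Lemma \ref{basic}.ii gives
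\begin{equation}\label{close}
u(y+rx)=t_0+\tau\tq_r(x),\qquad\|\tq_r-q_k\|_{C^1(B_2)}+\|\tq_r-q_k\|_{W^{2,m}(B_2)}\le\frac CT.
\end{equation}
We claim that there are numbers $E_k\ge0$ such that
\begin{gather}
\sum E_k\le C+C\sum\Omega^k,\qquad|rM'(r)|\le CE_k,\label{E1}\\
\Big|\int\zeta q_k\big[\Delta v(y+rx)-\vp(t_0+\tau q_k)\big]dx\Big|\le o(1)E_k+C\bar\omega(r_k).\label{E2}
\end{gather}

\emph{Step 1: the claim when $\Omega=\Omega_p$.} Fix $m\in(1,p)$ and set
\[
F_k=\inf_c\|\Delta v(y+r_k\,\cdot)-c\|_{L^m(B_2)}\le C,\qquad E_k=\Omega^k+\bar\omega(r_k)+F_k.
\]
Let $c_k$ be the optimal constant in $\Omega^k$, and let $h_r(s)=\vp(t_0+\tau s)-c_k$. Then $\|h_r\|_{L^p(-5,5)}\le C\Omega^k$. We first prove that
\begin{equation}\label{absorb}
\|\Delta v(y+r_k\,\cdot)-c_k\|_{L^m(B_1)}\le C\big(\Omega^k+\bar\omega(r_k)\big)+\frac CTF_k.
\end{equation}
The way the exceptional set is absorbed here is inspired by \cite[Proposition 5.1]{ALS}.

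Let $c$ be optimal in $F_k$, and solve $\Delta z=\Delta v(y+r_k\,\cdot)-c$ in $B_2$ with zero boundary values. Then $\|z\|_{W^{2,m}}\le CF_k$ and $\|z\|_{C^1}\le C$. The Hessian of
\[
T(\tq_{r_k}-q_k)-z-r_k^{-2}\psi_{t_0}(y+r_k\,\cdot)
\]
is harmonic. It is bounded in $L^m(B_2)$ by \eqref{close}, and therefore in $L^\infty(B_1)$. Apply Lemma \ref{trunc} with $\lambda=\kappa T$, and put $\hat q=\tq_{r_k}+(z_\lambda-z)/T$. If $\kappa$ is a small fixed constant, then
\[
\|\hat q-q_k\|_{W^{2,\infty}(B_1)}\le C\kappa+C/T\le1/4n.
\]
The matrix $D^2q_k$ has one eigenvalue $\ge1/2n$ and one $\le-1/2n$. So, after a rotation, Lemma \ref{saddle} applies to $\hat q$ and to $q_k$.

Almost everywhere in $B_1\cap\{z_\lambda=z\}$ we have $\tq_{r_k}=\hat q$ and $\nabla\tq_{r_k}=\nabla\hat q\ne0$. There, by \eqref{frozen},
\[
|\Delta v(y+r_k\,\cdot)-c_k|\le|h_{r_k}(\hat q)|+\bar\omega(r_k),
\]
and $\|h_{r_k}(\hat q)\|_{L^m(B_1)}\le C\Omega^k$. The remaining set has measure at most $C(F_k/T)^m$, and the integrand is bounded on it. This proves \eqref{absorb}.

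The left side of \eqref{absorb} is at least $2^{-n/m}F_{k+1}$. Summing in $k$ and absorbing gives the first part of \eqref{E1}. The second part holds because $|rM'(r)|\le CF_k$.

For \eqref{E2}, let $\delta$ be small. Since $|q_k|\le|\nabla q_k|$ in $B_1$, we can write $\zeta q_k=\phi_1+\phi_2$, where $\phi_1$ is supported in $\{|\nabla q_k|\ge\delta\}$, $\|\phi_1\|_{C^{0,1}}\le C_\delta$ and $|\phi_2|\le C\delta$. For large $T$, $\nabla\tq_r\ne0$ on the support of $\phi_1$. By \eqref{frozen}, \eqref{close} and Lemma \ref{cv}, $\phi_1$ contributes at most $C\bar\omega(r_k)+C_\delta\Omega^k/T$. By \eqref{absorb} and Lemma \ref{saddle}, $\phi_2$ contributes at most
\[
C\delta\big(\|\Delta v(y+r\,\cdot)-c_k\|_{L^1(B_1)}+\|h_r(q_k)\|_{L^1(B_1)}\big)\le C\delta E_k.
\]
As $\delta$ is arbitrary, \eqref{E2} follows.

\emph{Step 2: the claim when $n=2$ and $\Omega=\beta$.} Take $E_k=\Omega^k+\bar\omega(r_k)$. In the plane $|\nabla q_k|\ge|x|/\sqrt2$. Let $z=y+rx$ with $1/2\le|x|\le1$. Then $|\nabla u(z)|\ge Tr/3$ by \eqref{close}, and $|\Pi_z(u,r)-M(r_k)|\le C$ by Lemma \ref{basic}.iii. So Lemma \ref{noncrit} applies at almost every such $z$, and
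\begin{equation}\label{c2close}
|D^2(\tq_r-q_k)|\le C/T\quad\text{a.e.\ in }B_1\setminus B_{1/2}.
\end{equation}
By the definition of $\beta$ and \eqref{doub}, there are a constant $c$ and a function $H$ with $H'=\vp(t_0+\tau\,\cdot)-c$ and $\|H\|_{L^1(-5,5)}\le C\Omega^k$. Let $\phi$ be $\zeta q_k$ or an entry of $\zeta(x\otimes x)^\circ$, so that $\int\phi=0$. For $q=q_k$ and for $q=\tq_r$,
\[
\int\phi\,\vp(t_0+\tau q)=-\int H(q)\,W_q,\qquad W_q=\operatorname{div}\frac{\phi\nabla q}{|\nabla q|^2}.
\]
The function $W_{q_k}$ is smooth with bounded derivatives, and $|W_{\tq_r}-W_{q_k}|\le C/T$ by \eqref{close} and \eqref{c2close}. By Lemma \ref{cv}, both integrals are at most $C\Omega^k$ in absolute value, and they differ by at most $C\Omega^k/T$. Together with \eqref{frozen}, this gives \eqref{E1} and \eqref{E2}.

\emph{Step 3: summation.} Since $|M(r)-M(r_k)|\le C$,
\[
r\frac d{dr}\frac{|M(r)|^2}{2T}=2\int\zeta q_k\,\Delta v(y+rx)\,dx+O(E_k/T).
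\]
Integrate over $[r_N,r_0]$, and use \eqref{E2} and $2\,dr/r=d\tau/\tau$. We obtain
\[
-T\ge\frac{|M(r_0)|^2-|M(r_N)|^2}{2T}\ge\sum I_k-o(1)\sum E_k-C,
\]
where, by \eqref{mellin} and $\int\zeta q_k=0$,
\begin{align*}
I_k&:=\int_{\tau_{k+1}}^{\tau_k}\int\zeta q_k\,\vp(t_0+\tau q_k)\,dx\,\frac{d\tau}\tau\\
&=\gamma_k\int_{\tau_{k+1}}^{\tau_k}a(t_0,\tau)\frac{d\tau}\tau+B(\tau_k,q_k)-B(\tau_{k+1},q_k).
\end{align*}
Here $\gamma_k=\int\zeta q_k^+\in[1/C,C]$ and $B(\tau,q)=\int\zeta q\,\Lambda(\tau,q)\,dx$.

For quadratic forms with $1/2\le|D^2q|\le2$ we have $\int_{B_1}|\log|q||\le C$. So on this set $B$ is bounded and locally Lipschitz in $q$, with uniform constants. By \eqref{E1}, $|D^2(q_{k+1}-q_k)|\le CE_k/T$. The terms containing $B$ therefore add up to at least $-C-\frac CT\sum E_k$.

Let $G_k=\int_{\tau_{k+1}}^{\tau_k}(a-\Omega/K)(t_0,\tau)\,d\tau/\tau$. By \textbf{D}$(\Omega)$, every sum of consecutive $G_k$ is at least $-K$. Write $\gamma_k=\int_0^\infty\chi_{\{\gamma_k>\lambda\}}\,d\lambda$, and split each set $\{k:\gamma_k>\lambda\}$ into maximal runs of consecutive indices. This gives
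\[
\sum\gamma_kG_k\ge-K\Big(\gamma_0+\sum|\gamma_{k+1}-\gamma_k|\Big)\ge-C-\frac CT\sum E_k.
\]
Altogether,
\[
-T\ge\frac1C\int_{\tau_N}^{\tau_0}\Omega(t_0,\tau)\frac{d\tau}\tau-o(1)\sum E_k-C.
\]
By \eqref{E1} and \eqref{doub}, $\sum E_k\le C+C\int_{\tau_N}^{\tau_0}\Omega(t_0,\tau)\,d\tau/\tau$. For large $T$ we conclude that $-T\ge-C$, a contradiction.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{main}}]
Fix a large $T$ as in Proposition \ref{crit}, and let $y\in B_{1/2}$ be a Lebesgue point of $D^2u$. If $\nabla u(y)=0$, letting $r\to0$ in the proposition gives $|D^2u(y)|\le2T+C$. Otherwise put $r=T^{-1}\min(|\nabla u(y)|,1/T)$. Then $|M(Tr)|\le2T$, so
\[
|\Pi_y(u,r)|\le2T+C\log T\le3T.
\]
Since $|\nabla u(y)|\ge Tr$, Lemma \ref{noncrit} gives $|D^2u(y)|\le3T+C$.
\end{proof}

\begin{proof}[\textbf{Proof of Corollary \ref{onesided}}]
On $(t-\tau,t+\tau)$, the function $\vp=f_1(x,\cdot)$ lies between $\vp(t-\tau)-\omega(2\tau)$ and $\vp(t+\tau)+\omega(2\tau)$. Hence $\Omega_2\le a+2\omega(2\tau)$, and \textbf{D}$(\Omega_2)$ holds.

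For the last statement we use a cross-shaped solution; compare \cite{AW,KN}. We may assume that $n=2$ and that $\omega$ is bounded. Let $\vp(t)=-\frac12\omega(|t|)\sgn t$, which has modulus $\omega$. Consider the continuous functions on $\overline{B_1}$ that are odd in each variable and at least $x_1x_2$ in the first quadrant. Send such a $u$ to the solution of $\Delta w=\vp(u)$ with $w=x_1x_2$ on $\partial B_1$. By the maximum principle this map preserves the class, and Schauder's theorem gives a fixed point $u$. By concavity,
\[
\II_0(\Delta u,r)_{12}\le-\frac12\int\zeta|x_1x_2|\,\omega(r^2|x_1x_2|)\,dx\le-c\,\omega(r^2).
\]
By Lemma \ref{basic}.i, $\Pi_0(u,r)$ is unbounded as $r\to0$.
\end{proof}

\section{Failure of $C^{1,1}$ regularity}

In both constructions we prescribe $u$, take a potential $v$ of $\vp(u)$, and show that $\psi=u-v$ is $C^{1,1}$. Then $u$ solves \eqref{adm}. Adding dummy variables extends an example to all higher dimensions. We write $Q=x_1^2-x_2^2$.

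\subsection{The planar construction}

Here $n=2$, and constants $C$ depend only on $\|\vp\|_\infty$.

\begin{prop}\label{block}
For every large $N$ there is $K_N$ with the following property. Suppose $0<\tau_1<\tau_2\le1$ and
\begin{equation}\label{fail}
\int_{\tau_1}^{\tau_2}\Big(a(t_0,\tau)-\frac{\beta(t_0,\tau)}{K_N}\Big)\frac{d\tau}\tau<-K_N.
\end{equation}
Let $t_*\in\RR$ and $\varrho\ge C(\tau_2+|t_0-t_*|)^{1/2}$. Then there is $u\in C^{1,1}(\RR^2)$, equal to $t_*$ outside $B_\varrho$, such that with $v=\NN*(\vp(u)-\vp(t_*))$,
\[
\|D^2u\|_\infty\ge N,\qquad\|\Delta u\|_\infty+\|D^2(u-v)\|_\infty\le C.
\]
\end{prop}

\begin{proof}
We use polar coordinates $(r,\theta)$.

\emph{Step 1: the angular profile.} Let $\delta=1/N$, $P(\theta)=\cos2\theta+\delta$, and
\[
J_0(\tau)=\int_0^{2\pi}\vp(t_0+\tau P(\theta))\cos2\theta\,d\theta.
\]
The image of $\cos2\theta\,d\theta$ under $P$ has an integrable density, so $J_0$ is continuous. By \eqref{mellin},
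\begin{equation}\label{J0}
\int_{\tau'}^{\tau''}J_0\frac{d\tau}\tau=c_\delta\int_{\tau'}^{\tau''}a(t_0,\tau)\frac{d\tau}\tau+O(1),\qquad c_\delta=2\sqrt{1-\delta^2}\in[1,2].
\end{equation}
This also holds for $\delta=0$.

By the Hahn--Banach theorem, the distance in $L^1(-1,1)$ from a function to the affine functions equals its pairing with some function that is bounded by $1$ and orthogonal to $1$ and $s$. Integrating the latter twice, we find for each $j\in\mathbb Z$ a function $R_j\in C^{1,1}(\RR)$, supported in $[-1,1]$, with $|R_j''|\le1$ and
\[
\int\vp(t_0+2^js)R_j'(s)\,ds=\beta(t_0,2^j).
\]
Fix $0\le\chi\in C_c^\infty(4,16)$ with $\int\chi\,d\tau/\tau=1$, and set
\[
S(\tau,\xi)=\sum_j\chi(2^{-j}\delta\tau)\,R_j(2^{-j}\tau\xi).
\]
This function vanishes for $|\xi|\ge\delta/4$. Its $C^{1,1}$ norm in the variables $(\log\tau,\xi)$ is bounded in terms of $\delta$.

On the arc $\Gamma=\{\theta\in(0,\pi/2):|P|<\delta/2\}$ we have $\frac12\sin2\theta=Z(P)$, where $Z(\xi)=\frac12\sqrt{1-(\xi-\delta)^2}$. Note that $Z'\ge\delta/4$ for $|\xi|\le\delta/2$. Define $\Theta(\tau,\theta)$ on $\Gamma$ by
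\[
\tfrac12\sin2\theta=Z(\Theta)+\eps S(\tau,\Theta).
\]
Extend it evenly to $-\Gamma$, and put $\Theta=P$ elsewhere. If $\eps=\eps(\delta)\le\delta$ is small, then $\Theta$ is well defined and $\|\Theta-P\|_{C^{1,1}}\le\delta$ in the variables $(\log\tau,\theta)$. As $\theta$ increases across $\Gamma$, $\Theta$ decreases from $\delta/2$ to $-\delta/2$. Substituting $\xi=\Theta$ gives the exact identity
\[
J(\tau):=\int_0^{2\pi}\vp(t_0+\tau\Theta)\cos2\theta\,d\theta=J_0(\tau)-2\eps\sum_j\chi(2^{-j}\delta\tau)\,\beta(t_0,2^j).
\]
In particular, $J$ is continuous. By \eqref{doub}, $4\beta(t_0,2^j)\ge\int_{2^{j-1}}^{2^j}\beta\,d\tau/\tau$. Hence the integral of the sum over $[\tau',\tau'']$ against $d\tau/\tau$ is at least $\frac14\int_{\tau'}^{\tau''}\beta\,d\tau/\tau-C\log(1/\delta)$. With $K_N=\max(4/\eps,30N)$, \eqref{J0} yields
\[
\int_{\tau'}^{\tau''}J\frac{d\tau}\tau\le c_\delta\int_{\tau'}^{\tau''}\Big(a-\frac\beta{K_N}\Big)\frac{d\tau}\tau+C.
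\]
Replace $\tau_2$ by the upper limit in $[\tau_1,\tau_2]$ that minimizes the integral in \eqref{fail}. Then $\mathcal J(\tau):=-\int_\tau^{\tau_2}J(\tau')\,d\tau'/\tau'$ satisfies
\begin{equation}\label{calJ}
\mathcal J\ge-C\ \text{ on }[\tau_1,\tau_2],\qquad\mathcal J(\tau_1)\ge30N-C.
\end{equation}

\emph{Step 2: the amplitude.} Let $T_0$ be a large constant depending on $\|\vp\|_\infty$. In this step and up to \eqref{u1}, $C$ does not depend on $T_0$. Define $s_0$ by $T_0e^{-2s_0}=\tau_2$. By Peano's theorem we can solve, for $s\ge s_0$,
\begin{equation}\label{ode}
4\pi(T''+T')=-J(\tau),\qquad\tau=Te^{-2s},\qquad T(s_0)=T_0,\quad T'(s_0)=0.
\end{equation}
Since $|J|\le2\pi\|\vp\|_\infty$, we have $|T'|,|T''|\le\|\vp\|_\infty$. As long as $T\ge T_0/2$, it follows that $(\log\tau)'=-2+T'/T\le-1$, and a direct computation gives
\[
\frac d{ds}\Big[2(T+T')-\frac{T'^2}{2T}-\frac{\mathcal J(\tau)}{4\pi}\Big]=\frac{T'^2}T\Big(1+\frac{T'}{2T}\Big)\ge0.
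\]
Hence $T\ge T_0+\mathcal J(\tau)/8\pi-C$. By \eqref{calJ}, $T$ stays above $T_0/2$ while $\tau\ge\tau_1$, and it reaches $N$ before $\tau$ reaches $\tau_1$. Let $s_*$ be the first time at which $T=N$. Put
\[
r_0=e^{-s_0},\qquad r_*=e^{-s_*},\qquad\tau_*=Nr_*^2.
\]
For large $N$ we have $r_*<r_0/4$. Let $\bar T(r)$ be $T(-\log r)$ on $[r_*,r_0]$, $N$ for $r<r_*$, and $T_0$ for $r>r_0$.

\emph{Step 3: the function $u$.} For $r_*\le r\le r_0$ let $u_1=\tau\Theta(\tau,\theta)$, where $\tau=\bar T(r)r^2$. By radial cutoffs on $[r_*,2r_*]$ and $[r_0/2,r_0]$, make $u_1$ equal to $NQ$ in $B_{r_*}$ and to $T_0Q$ near $\partial B_{r_0}$. Since $T\delta\le1$ and $T',T''$ are bounded,
\begin{equation}\label{u1}
|D^iu_1(y)-\bar T(|y|)D^iQ(y)|\le C|y|^{2-i},\qquad i=0,1,2,\quad y\in B_{r_0}.
\end{equation}
Fix $T_0$ so large that $|\nabla u_1(y)|\ge\bar T(|y|)|y|$ in $B_{r_0}$.

To continue $u_1$ outwards, take a smooth even function $w$ with $w(s)=-s^2$ for $|s|\le1$, $w(s)=(|s|-3)^2-5$ for $|s|\ge2$, and $w'<0$ on $(0,3)$. The function $x_1^2+w(x_2)$ is at most $|x|^2$, and it increases along rays when $|x|$ is large. So we can join it to $|x|^2$ by a monotone radial cutoff without creating critical points. The result $W$ equals $Q$ in $B_1$ and $|x|^2$ outside some ball $B_R$. Its only critical points other than $0$ are $(0,\pm3)$, and near each of them it is radial about that point. Put $u_1=T_0r_0^2W(x/r_0)$ for $|x|\ge r_0$.

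Next we shift the level of the saddle. The maximal Hilbert transform is bounded on $L^2(\RR)$ \cite[Chapter II]{St}. Applying this to $\vp\chi_{[t_0-2\tau_*,t_0+2\tau_*]}$, we find $d$ with $|d|\le\tau_*$ and
\begin{equation}\label{hilb}
\sup_{0<\tau'<\tau_*}\Big|\int_{\tau'}^{\tau_*}a(t_0+d,\tau)\frac{d\tau}\tau\Big|\le C.
\end{equation}
Let $\chi_\varrho$ be a standard radial cutoff, equal to $1$ in $B_{\varrho/2}$ and supported in $B_\varrho$. We may assume $\varrho\ge8Rr_0$. Define
\[
u=t_*+\chi_\varrho\,(t_0+d+u_1-t_*).
\]
Then $D^2u(y)=\bar T(|y|)D^2Q+O(1)$ a.e.\ in $\RR^2$. In particular, $|\Delta u|\le C$ and $\|D^2u\|_\infty\ge N$.

\emph{Step 4: the potential.} We first show that
\begin{equation}\label{track}
\Pi_0(v,r)=\bar T(r)D^2Q+O(1)\qquad\text{for all }r>0.
\end{equation}
For $r\ge2Rr_0$ we have $\II_0(\Delta v,r)=0$, because $u$ is radial outside $B_{Rr_0}$. This gives \eqref{track} for $r\ge r_0$. If $g$ is bounded and even in $x_2$, then
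\begin{equation}\label{polar}
\int_{r'}^{r''}\II_0(g,r)\frac{dr}r=\frac{D^2Q}{4\pi}\int_{r'}^{r''}\int_0^{2\pi}g\cos2\theta\,d\theta\,\frac{dr}r+O(\|g\|_\infty),
\end{equation}
since $\int_0^1\zeta(r)r^3\,dr=1/\pi$. For $r\in[r_*,r_0/2]$, apply Lemma \ref{cv} to $q=u_1(r\,\cdot)/\tau$ and $\tq=q+d/\tau$, where $\tau=\bar T(r)r^2$. It gives
\[
|\II_0(\vp(u)-\vp(t_0+u_1),r)|\le C\tau_*/\tau\le Cr_*/r.
\]
So on $[r_*,r_0]$ the shift by $d$ costs only $O(1)$, and so do the two cutoffs. By \eqref{polar} and \eqref{ode}, with $s=-\log r$,
\[
\Pi_0(v,r)=-\frac{D^2Q}{4\pi}\int_{s_0}^sJ\,ds+O(1)=(T+T'-T_0)D^2Q+O(1).
\]
This is \eqref{track} on $[r_*,r_0]$. In $B_{r_*}$ we have $u=t_0+d+NQ$. By \eqref{polar}, \eqref{J0} with $\delta=0$ at the level $t_0+d$, and \eqref{hilb}, the matrix $\Pi_0(v,r)$ changes by only $O(1)$ on $(0,r_*]$. This proves \eqref{track}.

By construction, there is $c=c(\|\vp\|_\infty)>0$ such that every $y\ne0$ has one of the following properties.
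\begin{itemize}
\item[i.] $|\nabla u(y)|>c|y|\,\|D^2u\|_{L^\infty(B_{2c|y|}(y))}$. Then Lemma \ref{flat} applies with $\eps(\rho)=2\rho/(c|y|)$.
\item[ii.] In $B_{2c|y|}(y)$, $u$ agrees with a function that is radial about some point. Then $\vp(u)$ is, in this ball, the Laplacian of a radial function whose Hessian is bounded by $C$.
\end{itemize}
In both cases Lemma \ref{basic}.i gives $|\Pi_y(v,\rho)-\Pi_y(v,c|y|)|\le C$ for $\rho\le c|y|$. By Lemma \ref{basic}.iii, $D^2v(y)=\Pi_0(v,|y|)+O(1)$ a.e. Now \eqref{track} gives $|D^2(u-v)|\le C$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{sharp}.i}]
Suppose \textbf{D}$(\beta)$ fails on a bounded interval $I$. For fixed $\bar\tau$, the part of the integral over $[\bar\tau,1]$ is bounded uniformly in $t$ and $K\ge1$. So for every $N$, \eqref{fail} holds with some $t_0\in I$ and arbitrarily small $\tau_2$. Take $N\to\infty$ and $\tau_2\to0$, and pass to a subsequence along which the levels $t_0$ converge rapidly to some $t_*$. Proposition \ref{block} then gives pairs $u_k,v_k$ with $\varrho_k=4^{-k-3}$ and $\|D^2u_k\|_\infty\ge k$.

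Translate them to the centres $y_k=2^{-k-2}e_1$, and set
\[
u=t_*+\sum_k(u_k-t_*),\qquad\psi=\sum_k(u_k-t_*-v_k)-\tfrac14\vp(t_*)|x|^2.
\]
The balls $B_{2^{-k-4}}(y_k)$ are disjoint, and outside the $k$-th one $|D^2(u_k-v_k)|\le C4^{-k}$. Both series converge uniformly in $B_1$. Therefore $\psi\in C^{1,1}(B_1)$ and $\Delta u=\vp(u)+\Delta\psi$, while $u\notin C^{1,1}(B_{1/2})$. The converse in the plane is Theorem \ref{main}.ii.
\end{proof}

\subsection{Higher dimensions}

In $\RR^3$ a solution can have a segment of saddle points at a prescribed level. Such a segment amplifies the effect of a narrow bump of $\vp$ by a logarithmic factor.

\begin{proof}[\textbf{Proof of Theorem \ref{sharp}.ii}]
Let $n=3$.

\emph{Step 1: the models.} Let $T\ge T_0$ be a large integer, and put $U_T=TQ+x_3^2$ and $\Sigma=\{3/2\le|s|\le5/2\}$. Fix smooth even functions $G,\xi$ such that
\begin{itemize}
\item $G(s)=s^2$ and $\xi(s)=0$ for $|s|\notin(1,3)$;
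\item $G=4$ and $\xi=1$ on $\Sigma$, and $G'\ne0$ outside $\Sigma\cup\{0\}$.
\end{itemize}
Let $\chi(x_1,x_2)$ be a radial cutoff, equal to $1$ in the disc of radius $1/2$ and supported in the unit disc. For $\nu=0,1$ set
\[
U_T^\nu=U_T+\chi\cdot\big(G(x_3)-x_3^2-2\nu\xi(x_3)x_1+\nu\xi(x_3)^2/T\big).
\]
This function equals $U_T$ outside $B_4\setminus B_1$. Where $\chi=1$, it equals $T((x_1-\nu\xi/T)^2-x_2^2)+G(x_3)$. For large $T_0$, its critical set consists of the origin and $S^\nu=\{(\nu/T,0,s):s\in\Sigma\}$, on which it has the value $4$.

We also use $U_T^2=U_T+\chi_1Q$, where $\chi_1$ is a radial cutoff equal to $1$ in $B_1$ and supported in $B_4$. Its only critical point is the origin. All three models have Hessian $TD^2Q+O(1)$, uniformly in $T$.

Fix $b\in C_c^\infty(-1,1)$ with $0\le b\le1$ and $\int b=1$, and put $b_\sigma(t)=b((t-4)/\sigma)$ for $0<\sigma<1$. For $\nu=0,1$, Lemma \ref{cv} on dyadic annuli shows that $\{|U_T^\nu|\le5\}\cap B_R$ has measure $O(R)$. So
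\[
H^\nu=D^2\NN*b_\sigma(U_T^\nu)
\]
is well defined and continuous, where $D^2\NN$ is taken in the sense of distributions. The matrix $H^\nu(0)$ is trace-free, and it is diagonal because $U_T^\nu$ is even in $x_2$ and $x_3$. We claim that, as $\sigma\to0$,
\begin{equation}\label{line}
H^\nu(0)=\frac{\sigma\log(1/\sigma)}T\Big(\int_{S^\nu}D^2\NN\,d\mathcal H^1+o(1)\Big).
\end{equation}
Indeed, by Lemma \ref{cv}, the complement of any fixed neighbourhood of $S^\nu$ contributes $O(\sigma)$. The image of area under $Q$ on a disc centred at $0$ has density $\log(1/|t|)+O(1)$ near $t=0$. So near $S^\nu$, the integral of $b_\sigma(U_T^\nu)$ over a horizontal slice is always $O(\sigma\log(1/\sigma))$. It is asymptotic to $T^{-1}\sigma\log(1/\sigma)$ when $x_3\in\Sigma$. Shrinking the neighbourhood gives \eqref{line}.

Recall that $D^2\NN=(|x|^2\mathrm{Id}-3x\otimes x)/(4\pi|x|^5)$. The integral in \eqref{line} is a nonzero multiple of $\operatorname{diag}(1,1,-2)$ for $\nu=0$, and its first two diagonal entries differ for $\nu=1$. So the two integrals span the diagonal trace-free matrices. We can therefore fix $\sigma=\sigma_T$ so small that
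\begin{equation}\label{span}
D^2Q=\lambda_0H^0(0)+\lambda_1H^1(0),\qquad\sigma(|\lambda_0|+|\lambda_1|)\le2^{-T}.
\end{equation}

\emph{Step 2: inserting a model.} Let $\bar u$ be smooth in $\RR^3$ and equal to $U_T$ near $0$, with $\nabla\bar u\ne0$ on $\{\bar u=0\}\setminus\{0\}$. For small $r$, replace $\bar u$ by $r^2U_T^\nu(x/r)$ in $B_{4r}$, and call the result $u$. It has the same three properties, with $T+1$ in place of $T$ if $\nu=2$. For $\nu=0,1$ let $g=b_\sigma(u/r^2)$ and $v=\NN*(g\chi_{B_4})$. We claim that, given $\eps>0$, for every large $L$ and then every small $r$,
\begin{equation}\label{loc}
\begin{aligned}
|D^2v(y)-H^\nu(y/r)|&\le\eps&&\text{if }|y|\le Lr,\\
|D^2v(y)|&\le2g(y)+\eps&&\text{if }Lr\le|y|\le1.
\end{aligned}
\end{equation}

In proving this, constants may depend on $\bar u$ and $T$, but not on $r$ or $L$. Let $A=B_4\cap\{|u|\le5r^2\}$. We have $|D^2u|\le C$ in $B_5$ and $|\nabla u|\ge c|x|$ on $A\setminus B_{4r}$. By Lemma \ref{cv}, $|A\cap B_R|\le Cr^2R$ for $R\ge r$. Since $g$ and $b_\sigma(U_T^\nu(\cdot/r))$ agree in a fixed ball, the first bound in \eqref{loc} follows.

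For the second bound, write $(D^2v)^\circ(y)=-\int_0^\infty\II_y(\Delta v,\rho)\,d\rho/\rho$, and let $c'$ be a small constant. The scales $\rho\ge c'|y|$ contribute $O(r^2/|y|^2)$, by the bound on $|A\cap B_R|$. If $B_{c'|y|}(y)$ misses $A$, we are done. Otherwise $|\nabla u(y)|\ge c|y|/2$. With $\ell$ the affine function tangent to $u$ at $y$, Lemma \ref{cv} gives, for $\rho\le c'|y|$,
\[
|\II_y(g-b_\sigma(\ell/r^2),\rho)|\le C\frac\rho{|y|}\min\Big(1,\frac{r^2}{\rho|y|}\Big).
\]
The integral of this against $d\rho/\rho$ is $O(L^{-2}\log L)$. As in Lemma \ref{flat}, $b_\sigma(\ell/r^2)=\Delta V$ for a function $V$ of one variable. It contributes $(D^2V)^\circ(y)-\Pi_y(V,c'|y|)$, which has norm at most $g(y)+Cr^2/|y|^2$. This proves \eqref{loc}.

Taking $\bar u=U_T$ and letting $r\to0$ in \eqref{loc} also shows that $H^\nu$ is bounded.

\emph{Step 3: iteration.} Start from $U_{T_0}$, and perform stages $T=T_0,T_0+1,\dots$ as follows. Choose an integer $m=m_T$ with
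\[
|\lambda_\nu|(1+\|H^\nu\|_\infty)\le2^{-T}m,\qquad\nu=0,1.
\]
Insert $2m$ models, alternately with $\nu=0$ and $\nu=1$, and give them the amplitudes $\lambda_\nu/m$. Then insert $U_T^2$, with amplitude $0$ and with $g=v=H=0$.

Number all insertions by $i=1,2,\dots$, and denote their data by $\alpha_i$ (the amplitude), $\sigma_i,r_i,L_i,g_i,v_i,H_i$. We choose $L_i$ and then $r_i\le r_{i-1}/4$ so that:
\begin{itemize}
\item \eqref{loc} holds with $\eps=2^{-i}$, and $|H_i-H_i(0)|\le2^{-i}$ in $B_{1/L_i}$;
\item the intervals $[r_i/L_i,L_ir_i]$ are disjoint;
\item $|u|<r_{i-1}^2$ in $B_{4r_i}$ before and after the insertion, so that the earlier $g_j$ are unchanged.
\end{itemize}
Let $u$ be the limit function, and put
\[
\vp(t)=\sum_i\alpha_ib_{\sigma_i}(t/r_i^2),\qquad v=\sum_i\alpha_iv_i.
\]
The bumps have disjoint supports and $\alpha_i\to0$. So $\vp$ is continuous, $\sum g_i\le1$, and $\Delta v=\vp(u)$ in $B_1$. Let $T(y)$ be the stage to which the radius $|y|$ belongs. By \eqref{loc} and \eqref{span},
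\[
D^2v(y)=\sum_{r_i>|y|}\alpha_iH_i(0)+O(1)=T(y)D^2Q+O(1)=D^2u(y)+O(1).
\]
Here $T(y)\to\infty$ as $y\to0$, at most logarithmically, so $u\in W^{2,p}(B_1)$ for all finite $p$. Hence $\psi=u-v$ is in $C^{1,1}(B_1)$, and $u$ is a solution of \eqref{adm} with unbounded Hessian.

It remains to check \textbf{D}$(\Omega_1)$. The bump $b_{\sigma_i}(\cdot/r_i^2)$ has width $2\sigma_ir_i^2$ and slope at most $C/(\sigma_ir_i^2)$. For this bump, $\int_0^\infty(|a|+\Omega_1)(t,\tau)\,d\tau/\tau$ is at most $C$ for all $t$, and at most $C\sigma_i$ if $t\notin[2r_i^2,6r_i^2]$. These intervals are disjoint, and $\sum|\alpha_i|\sigma_i\le\sum_T2^{-T}$ by \eqref{span}. So for $\vp$ the same integral is bounded uniformly in $t$.
\end{proof}

\section{$C^{1,1}$ regularity: discontinuous case}

\subsection{Nonlinearities of bounded variation}

\begin{proof}[\textbf{Proof of Theorem \ref{bv}}]
Let $\mu=|D\vp|$. Let $e(t,\tau)$ be the distance in $L^2(-1,1)$ between $s\mapsto\vp(t+\tau s)$ and the step function $s\mapsto\vp(t+\tau\sgn s)$. By Minkowski's inequality, for a.e.\ $\tau$,
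\[
e(t,\tau)\le\int_{0<|t'-t|\le\tau}\Big(\frac{2|t'-t|}\tau\Big)^{1/2}d\mu(t').
\]
Hence $\int_0^1e(t,\tau)\,d\tau/\tau\le C\mu([t-1,t+1])$.

Both $\Omega_2$ and $\beta$ are seminorms of $\vp(t+\tau\,\cdot)$ that are dominated by the $L^2$ norm. On the step function they equal $c_1|a|$ and $c_2|a|$, with absolute constants $c_1,c_2>0$. Therefore
\[
\big|\Omega_2-c_1|a|\big|+\big|\beta-c_2|a|\big|\le Ce,
\]
and \textbf{D}$(\Omega_2)$, \textbf{D}$(\beta)$ and \textbf{D}$(|a|)$ are equivalent. The first assertion follows from Theorems \ref{main} and \ref{sharp}.i.

If $\vp$ is nonincreasing, then $a\le0$. In this case \textbf{D}$(|a|)$ says exactly that $\int_0^1|a|\,d\tau/\tau=\int\log^+(1/|t-s|)\,d\mu(s)$ is locally bounded in $t$.
\end{proof}

\subsection{Two-phase and no-sign obstacle problems}

\begin{proof}[\textbf{Proof of Corollary \ref{twophase}}]
Put $f_1=j(x)\chi_{\{t>0\}}$. Let $f_0=g_2$ for $t\le0$ and $f_0=g_1-j$ for $t>0$. Then $f_0$ satisfies \textbf{A}, and $f_1$ is as in Corollary \ref{onesided}. We have $f=f_0+f_1$ for $t\ne0$, and $\{u=0,\ \nabla u\ne0\}$ is a null set. So Theorem \ref{main} applies.

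For the last statement, let $n=2$, $g_2=0$ and
\[
g_1=j=2+\epsilon(r)\cos\theta,\qquad\epsilon(r)=1/\log(e/r).
\]
Assumption \textbf{A} holds, because $j-2$ is the Laplacian of the $C^{1,1}$ function
\[
\frac12\Big(r\int_0^r\epsilon(\rho)\,d\rho-\frac1r\int_0^r\epsilon(\rho)\rho^2\,d\rho\Big)\cos\theta.
\]
Consider the functions $u\in C^1(\overline{B_1})$ with $u(0)=0$, $\nabla u(0)=\lambda e_2$ and $\partial_2u\ge1$. Send such a $u$ to $\lambda x_2+V-V(0)-\nabla V(0)\cdot x$, where $V=\NN*(j\chi_{B_1\cap\{u>0\}})$. For large $\lambda$ this map preserves the class and has precompact image. It is continuous because the sets $\{u=0\}$ are null. So it has a fixed point $u$, which solves the equation.

Since $u\in C^{1,1/2}$, the sets $\{u>0\}$ and $\{x_2>0\}$ differ in $B_r$ by a set of measure $O(r^{5/2})$. Thus, for small $r$,
\[
\II_0(\Delta u,r)_{12}=\int_{\{x_2>0\}}\zeta\,x_1x_2\,j(rx)\,dx+O(r^{1/2})\ge\frac c{\log(1/r)}.
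\]
By Lemma \ref{basic}.i, $\Pi_0(u,r)$ is unbounded.
\end{proof}

\begin{rem}
This example also shows that, in Theorem \ref{main}, Dini continuity of $f_1$ in $x$ cannot be replaced by the existence of $C^{1,1}$ potentials.
\end{rem}

\begin{rem}
The last sentence of Theorem \ref{main} covers $\Delta u=f(x,u)\chi_{\{u\ne0\}}$ and $\Delta u=f(x,u)\chi_{\{\nabla u\ne0\}}$. Hence the $C^{1,1}$ regularity for the no-sign obstacle problem, proved in \cite{ALS} and \cite[Theorem 1.4]{IMN}, extends to every $f$ allowed in that theorem.
\end{rem}

\begin{thebibliography}{DTW}
\bibitem[ALS]{ALS} J. Andersson, E. Lindgren, H. Shahgholian, \emph{Optimal regularity for the no-sign obstacle problem}, Comm. Pure Appl. Math. 66 (2013), 245--262.
\bibitem[ASW]{ASW} J. Andersson, H. Shahgholian, G. S. Weiss, \emph{Uniform regularity close to cross singularities in an unstable free boundary problem}, Comm. Math. Phys. 296 (2010), 251--270.
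\bibitem[AW]{AW} J. Andersson, G. S. Weiss, \emph{Cross-shaped and degenerate singularities in an unstable elliptic free boundary problem}, J. Differential Equations 228 (2006), 633--640.
\bibitem[Do]{Do} J. R. Dorronsoro, \emph{A characterization of potential spaces}, Proc. Amer. Math. Soc. 95 (1985), 21--31.
\bibitem[DTW]{DTW} L. Du, X. Tang, C. Wang, \emph{Optimal regularity of solutions to a singular cooperative system}, arXiv:2609.13604.
\bibitem[ELS]{ELS} A. Edquist, E. Lindgren, H. Shahgholian, \emph{On the two-phase membrane problem with coefficients below the Lipschitz threshold}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 26 (2009), 2359--2372.
\bibitem[FJM]{FJM} G. Friesecke, R. D. James, S. M\"uller, \emph{A hierarchy of plate models derived from nonlinear elasticity by Gamma-convergence}, Arch. Ration. Mech. Anal. 180 (2006), 183--236.
\bibitem[IMN]{IMN} E. Indrei, A. Minne, L. Nurbekyan, \emph{Regularity of solutions in semilinear elliptic theory}, Bull. Math. Sci. 7 (2017), 177--200; arXiv:1601.05219.
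\bibitem[KN]{KN} H. Koch, N. Nadirashvili, \emph{Partial analyticity and nodal sets for nonlinear elliptic systems}, arXiv:1506.06224.
\bibitem[Li]{Li} J. Liang, \emph{Interior pointwise $C^1$ and $C^{1,1}$ regularity of solutions for general semilinear elliptic equation in nondivergence form}, arXiv:2408.07993.
\bibitem[Liu]{Liu} F.-C. Liu, \emph{A Luzin type property of Sobolev functions}, Indiana Univ. Math. J. 26 (1977), 645--651.
\bibitem[Sh03]{Sh03} H. Shahgholian, \emph{$C^{1,1}$ regularity in semilinear elliptic problems}, Comm. Pure Appl. Math. 56 (2003), 278--281.
\bibitem[Sh16]{Sh16} H. Shahgholian, \emph{Regularity issues for semilinear PDE-s (a narrative approach)}, St. Petersburg Math. J. 27 (2016), 577--587.
\bibitem[St]{St} E. M. Stein, \emph{Singular Integrals and Differentiability Properties of Functions}, Princeton University Press, 1970.
\bibitem[Ur]{Ur} N. N. Uraltseva, \emph{Two-phase obstacle problem}, J. Math. Sci. (New York) 106 (2001), 3073--3077.
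\end{thebibliography}

\end{document}
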